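\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\delb}{\sqrt{-1}\partial\bar{\partial}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Weak convergence of the $J$-flow and the dHYM flow]{Weak convergence of the $J$-flow and the deformed Hermitian-Yang-Mills flow on K\"ahler surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murakami's theorem that the $J$-flow of a $J$-nef pair on a compact K\"ahler surface converges in the sense of currents. The proof rests on a pointwise inequality, obtained from the maximum principle, which compares the flow with an arbitrary fixed K\"ahler metric. We also give a short proof of the companion theorem for the deformed Hermitian-Yang-Mills flow.
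\end{abstract}

\maketitle

\section{Introduction}

When a geometric equation has no smooth solution, the associated flow may still select a weak one. Murakami \cite{Mur24} showed that this happens for the $J$-flow and the deformed Hermitian-Yang-Mills (dHYM) flow on K\"ahler surfaces, for classes on the boundary of the solvable region. The purpose of this paper is to prove his two theorems by more elementary means.

Let $\chi$ and $\omega$ be K\"ahler forms on a compact connected complex manifold $X$ of dimension $n$. The $J$-flow \cite{Don99,Chen00} is
\[
\dot\varphi_t=c-\Lambda_{\chi_t}\omega,\qquad \chi_t=\chi+\delb\varphi_t>0,\qquad c=\frac{n[\omega]\cdot[\chi]^{n-1}}{[\chi]^n},
\]
where $\Lambda_{\chi_t}\omega=n\,\omega\wedge\chi_t^{n-1}/\chi_t^n$. For every smooth $\varphi_0$ with $\chi_0>0$, it has a smooth solution on $X\times[0,\infty)$ \cite{Chen04}.

\begin{defn}
For $n=2$, the pair $([\chi],[\omega])$ is \textit{$J$-nef} if $\int_C\omega\le c\int_C\chi$ for every irreducible curve $C\subset X$.
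\end{defn}

We write $\langle\cdot\rangle$ for the non-pluripolar product.

\begin{thm}[\cite{Mur24}]\label{thmJ}
Suppose that $n=2$ and that $([\chi],[\omega])$ is $J$-nef. Then every solution $\chi_t$ of the $J$-flow converges in the sense of currents as $t\to\infty$. The limit is the unique closed current $\chi_\infty\in[\chi]$ satisfying
\[
c\chi_\infty-\omega\ge0,\qquad \langle(c\chi_\infty-\omega)^2\rangle=\omega^2 .
\]
\end{thm}

\begin{remark}
As in \cite{Mur24}, the unique solvability of the limiting equation is taken from \cite{BEGZ} (see Theorem \ref{thmBEGZ}). The issue is the convergence of the flow.
\end{remark}

The case of a semipositive class $[c\chi-\omega]$ goes back to \cite{FLSW}. The proof in \cite{Mur24} obtains $\dot\varphi_t\to0$ in $L^2$ from the convexity of the $\mathcal J$-functional along the flow and a lower bound of Sj\"ostr\"om Dyrefelt \cite{SD}. It then identifies the limit using viscosity theory, together with the theorems of \cite{BEGZ} on minimal singularities and regularity. This approach was extended to all dimensions in \cite{Mur26}.

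Liu \cite{Liu26} recently proved convergence for arbitrary pairs in all dimensions, and also showed that $\dot\varphi_t\to0$ uniformly for $J$-nef pairs. He first constructs the singular solution and proves that it is the only weak subsolution. He then compares the flow with it to find the $L^1$-limit of $\varphi_t/t$, and passes from time averages to all times by a differential inequality for $\ddot\varphi_t$.

Our proof obtains the uniform decay of $\dot\varphi_t$ directly, before any singular object appears. It has three steps.
\begin{enumerate}[label={Step \arabic*}]
\item\label{step1} \textit{A pointwise estimate.} If $\hat\chi=\chi+\delb u$ is any K\"ahler form with $a\le\Lambda_{\hat\chi}\omega\le b$, then
\[
(\Lambda_{\chi_t}\omega-b)^2\le b\left(b-a+\frac{\osc(\varphi_0-u)}{t}\right).
\]
This needs only the Cauchy-Schwarz inequality and the maximum principle.
\item\label{step2} \textit{Approximate solutions.} Yau's theorem provides such forms with $a$ and $b$ arbitrarily close to $c$. Hence $\dot\varphi_t\to0$ uniformly.
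\item\label{step3} \textit{The limit.} It follows that $c\chi_t-\omega$ is $L^1$-close to a Hermitian metric with volume form $\omega^2$. The concavity of $\sqrt{\det}$ then identifies every weak limit.
\end{enumerate}
No energy functional, viscosity theory, or regularity of the weak solution is used.

The main point is \ref{step1}, and we are not aware of an earlier appearance of this estimate. Its test function is modeled on Bernstein's gradient estimate for the heat equation, and applying the linearized operator to $\varphi_t-u$ is familiar from \cite{SW}. \ref{step2} uses Chen's reduction of the $J$-equation on surfaces to a Monge-Amp\`ere equation \cite{Chen00}. \ref{step3} assembles known ideas: convolution with frozen coefficients \cite{CS17,Chen21}, truncation by a smooth potential (\cite{Mur24}, and \cite[Section 2]{Liu26} in a form close to ours), and Murakami's use of the total mass to turn an inequality into an equation.

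We next recall the dHYM flow of \cite{FYZ}. Let $(X,\omega)$ be a compact K\"ahler surface and $\alpha$ a smooth closed real $(1,1)$-form. Put $\theta_\omega(\alpha)=\arccot\lambda_1+\arccot\lambda_2$, where $\lambda_1,\lambda_2$ are the eigenvalues of $\omega^{-1}\alpha$ and $\arccot$ takes values in $(0,\pi)$. The flow is
\[
\dot\varphi_t=\cot\theta_\omega(\alpha_t)-\cot\theta_0,\qquad \alpha_t=\alpha+\delb\varphi_t,
\]
where $\theta_0=\arg\int_X(\alpha+\sqrt{-1}\omega)^2$.

\begin{thm}[\cite{Mur24}]\label{thmdHYM}
Suppose that $0<\theta_0<\pi$, that $[\alpha-\cot\theta_0\,\omega]$ is nef, and that $0<\theta_\omega(\alpha_0)<\pi$. Then $\alpha_t$ converges in the sense of currents as $t\to\infty$. The limit is the unique closed current $\alpha_\infty\in[\alpha]$ satisfying
\[
\alpha_\infty-\cot\theta_0\,\omega\ge0,\qquad\langle(\alpha_\infty-\cot\theta_0\,\omega)^2\rangle=(1+\cot^2\theta_0)\,\omega^2 .
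\]
\end{thm}

The semipositive case is due to \cite{FYZ}. For this flow we keep Murakami's observation that a weighted $L^2$-norm of $\dot\varphi_t$ is nonincreasing. To show that it tends to zero, \cite{Mur24} uses the smooth convergence of a family of twisted dHYM flows. We use Yau's solutions as barriers instead, in the spirit of the $C^0$ estimates of \cite{FLSW,FYZ}. \ref{step3} then applies unchanged.

Subsections \ref{secest}, \ref{secapp} and \ref{seclim} carry out the three steps and prove Theorem \ref{thmJ}. Section \ref{secdHYM} proves Theorem \ref{thmdHYM}.

\section{The \texorpdfstring{$J$}{J}-flow}

\subsection{A pointwise estimate along the \texorpdfstring{$J$}{J}-flow}\label{secest}
In this subsection, the dimension and the K\"ahler classes are arbitrary.

\begin{prop}\label{propest}
Let $\hat\chi=\chi+\delb u$ be a K\"ahler form, and let $a,b$ be constants with $a\le\Lambda_{\hat\chi}\omega\le b$. Then, along the $J$-flow, for all $t>0$,
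\[
(\Lambda_{\chi_t}\omega-b)^2\le b\left(b-a+\frac{\osc(\varphi_0-u)}{t}\right).
\]
\end{prop}

\begin{proof}
Add a constant to $u$ so that $\min(\varphi_0-u)=0$, and set
\[
\Lambda=\Lambda_{\chi_t}\omega,\qquad w=\varphi_t-u+(b-c)t,\qquad v=\dot w=b-\Lambda .
\]
At a maximum point of $w(\cdot,t)$ we have $\chi_t\le\hat\chi$, so $\Lambda\ge a$ and $\dot w\le b-a$. Therefore
\begin{equation}\label{equpper}
w\le\osc(\varphi_0-u)+(b-a)t .
\end{equation}

Let $Lf=(\delb f,\omega)_{\chi_t}$ be the linearized operator. Differentiating the flow in $t$ gives $\dot v=Lv$. At a given point, choose coordinates in which $\omega$ is the identity matrix and $\chi_t$ is diagonal with entries $\lambda_i$. Then $\Lambda=\sum_i\lambda_i^{-1}$ and $Lf=\sum_i\lambda_i^{-2}f_{i\bar i}$. A positive definite matrix satisfies $1/\hat\chi_{i\bar i}\le(\hat\chi^{-1})_{i\bar i}$, so the Cauchy-Schwarz inequality gives
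\[
\Lambda^2\le\Bigl(\sum_i\frac1{\hat\chi_{i\bar i}}\Bigr)\Bigl(\sum_i\frac{\hat\chi_{i\bar i}}{\lambda_i^2}\Bigr)\le b\sum_i\frac{\hat\chi_{i\bar i}}{\lambda_i^2}.
\]
Since $w_{i\bar i}=\lambda_i-\hat\chi_{i\bar i}$, we obtain
\[
(\partial_t-L)w=b-2\Lambda+\sum_i\frac{\hat\chi_{i\bar i}}{\lambda_i^2}\ge b-2\Lambda+\frac{\Lambda^2}{b}=\frac{v^2}{b}.
\]
On the other hand,
\[
(\partial_t-L)(tv^2)=v^2-2t\sum_i\frac{|v_i|^2}{\lambda_i^2}\le v^2 .
\]
Thus $(\partial_t-L)(bw-tv^2)\ge0$. Since $bw-tv^2\ge0$ at $t=0$, the maximum principle yields $tv^2\le bw$ for all $t$. Together with \eqref{equpper}, this is the assertion.
\end{proof}

\subsection{Approximate solutions}\label{secapp}
From now on $(X,\omega)$ is a compact K\"ahler surface. We use two classical results.

\begin{thm}\label{thmclassical}
Let $\xi\in H^{1,1}(X,\mathbb R)$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item \textup{(\cite{Buc,Lam}; see also \cite{DP})} The class $\xi$ is K\"ahler if $\xi^2>0$, $\xi\cdot[\chi]>0$ for some K\"ahler form $\chi$, and $\xi\cdot C>0$ for every irreducible curve $C$.
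\item \textup{(\cite{Yau})} If $\xi$ is K\"ahler, it contains a K\"ahler form $\gamma$ with $\gamma^2=(\xi^2/[\omega]^2)\,\omega^2$.
\end{enumerate}
\end{thm}

For any K\"ahler form $\hat\chi$ and any real function $b$, expanding the square gives
\begin{equation}\label{eqsquare}
(b\hat\chi-\omega)^2=\omega^2+b\,(b-\Lambda_{\hat\chi}\omega)\,\hat\chi^2 .
\end{equation}

\begin{prop}\label{propuniform}
If $([\chi],[\omega])$ is $J$-nef, then $[c\chi-\omega]$ is nef, $[c\chi-\omega]^2=[\omega]^2$, and $\sup_X|\dot\varphi_t|\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Put $V=[\chi]^2/[\omega]^2$. Since $2[\chi]\cdot[\omega]=c[\chi]^2$, for every constant $b$ we have
\[
[b\chi-\omega]^2=\bigl(1+b(b-c)V\bigr)[\omega]^2,\qquad[b\chi-\omega]\cdot[\chi]=(b-c/2)[\chi]^2 .
\]
Let $b>c$. Both numbers are then positive, and $[b\chi-\omega]$ is positive on curves by $J$-nefness. So this class is K\"ahler. Letting $b\to c$ gives the first two assertions.

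For $b>c$, Yau's theorem gives a smooth $\hat\chi\in[\chi]$ with
\[
b\hat\chi-\omega>0,\qquad(b\hat\chi-\omega)^2=\bigl(1+b(b-c)V\bigr)\omega^2 .
\]
In particular $\hat\chi>\omega/b$, and \eqref{eqsquare} shows that
\[
0\le b-\Lambda_{\hat\chi}\omega=(b-c)V\frac{\omega^2}{\hat\chi^2}\le(b-c)Vb^2 .
\]
Proposition \ref{propest} with $a=b-(b-c)Vb^2$ now gives
\[
\limsup_{t\to\infty}\,\sup_X|\Lambda_{\chi_t}\omega-c|\le(b-c)+\sqrt{(b-c)Vb^3}.
\]
The right-hand side tends to zero as $b\to c$.
\end{proof}

\subsection{The convergence to the weak solution}\label{seclim}
We need two basic local facts. The Monge-Amp\`ere operator is continuous along decreasing sequences of plurisubharmonic (psh) functions with a locally bounded limit \cite[Theorem 2.1]{BT}. The non-pluripolar product extends this operator and is local in the plurifine topology: if two psh functions agree on a plurifine open set, so do their non-pluripolar Monge-Amp\`ere measures \cite[Proposition 1.4]{BEGZ}. We also need the result that defines the limit.

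\begin{thm}[{\cite[Proposition 1.20 and Theorem A]{BEGZ}}]\label{thmBEGZ}
Let $\xi$ be a nef class with $\xi^2=[\omega]^2$. Every closed positive current $T\in\xi$ satisfies $\int_X\langle T^2\rangle\le\int_X\omega^2$. Exactly one of them, denoted by $T_\xi$, satisfies $\langle T_\xi^2\rangle=\omega^2$.
\end{thm}

The cited results apply because such a class is big and has volume $\xi^2$ \cite{DP,Bou}.

\begin{prop}\label{proplimit}
Let $\xi$ be a nef class with $\xi^2=[\omega]^2$, and let $\beta_j\in\xi$ be smooth closed real $(1,1)$-forms. Suppose that there are smooth positive $(1,1)$-forms $\eta_j$, not necessarily closed, such that
\[
\eta_j^2=\omega^2,\qquad\int_X|\beta_j-\eta_j|_\omega\,\omega^2\to0 .
\]
Then $\beta_j\to T_\xi$ in the sense of currents.
\end{prop}

\begin{proof}
The positive forms $\eta_j$ have bounded mass, since $\int_X\eta_j\wedge\omega\to\xi\cdot[\omega]$. By weak compactness, it suffices to assume that $\eta_j\to T$ and to show that $T=T_\xi$. The current $T$ is positive. It is closed and lies in $\xi$, because also $\beta_j\to T$. By Theorem \ref{thmBEGZ}, we only have to prove that $\langle T^2\rangle\ge\omega^2$.

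Work on a coordinate ball, where $T=\delb f$ with $f$ psh. Let $\omega_0=\delb q$ be a K\"ahler form with constant coefficients such that $\omega_0\le\omega$ on the ball. In the space of constant real $(1,1)$-forms, consider the closed set
\[
K=\{\gamma\ge0\mid\gamma^2\ge\omega_0^2\}.
\]
It is convex, since $\sqrt{\det}$ is concave on semipositive $2\times2$ matrices. It contains $\omega_0$ and is preserved by adding semipositive forms.

Let $\rho_\delta$ be the standard radial mollifiers and put $f_\delta=f*\rho_\delta$. The forms $\eta_j$ take values in $K$, and hence so do $\eta_j*\rho_\delta$. Letting $j\to\infty$, we see that $\delb f_\delta$ takes values in $K$.

Fix $k>0$ and a smooth convex function $h$ on $\mathbb R$ which is constant near $-\infty$ and satisfies $h(s)=s$ for $s\ge-k$. Then $0\le h'\le1$, and
\[
\delb\bigl(q+h(f_\delta-q)\bigr)\ge h'\,\delb f_\delta+(1-h')\,\omega_0 ,
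\]
where $h'$ is evaluated at $f_\delta-q$. So the left-hand side takes values in $K$. As $\delta\searrow0$, the psh functions $q+h(f_\delta-q)$ decrease to the locally bounded function $g=q+h(f-q)$. Therefore $(\delb g)^2\ge\omega_0^2$.

On the plurifine open set $\{f>q-k\}$ we have $g=f$, so $\langle T^2\rangle\ge\omega_0^2$ there. As $k\to\infty$, these sets increase to a set of full Lebesgue measure. Hence $\langle T^2\rangle\ge\omega_0^2$ on the whole ball. Finally, for each $\varepsilon\in(0,1)$ we can cover $X$ by balls on which $\omega_0$ can be chosen with $(1-\varepsilon)\omega\le\omega_0\le\omega$. Thus $\langle T^2\rangle\ge(1-\varepsilon)^2\omega^2$ on $X$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Put $\xi=[c\chi-\omega]$ and
\[
\beta_t=c\chi_t-\omega,\qquad\eta_t=(\Lambda_{\chi_t}\omega)\chi_t-\omega .
\]
If $\lambda_1,\lambda_2$ are the eigenvalues of $\omega^{-1}\chi_t$, those of $\omega^{-1}\eta_t$ are $\lambda_1/\lambda_2$ and $\lambda_2/\lambda_1$. So $\eta_t>0$ and $\eta_t^2=\omega^2$. Since $\beta_t-\eta_t=\dot\varphi_t\chi_t$, Proposition \ref{propuniform} gives
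\[
\int_X|\beta_t-\eta_t|_\omega\,\omega^2\le2\,[\chi]\cdot[\omega]\,\sup_X|\dot\varphi_t|\to0 .
\]
Proposition \ref{proplimit}, applied along any sequence $t_j\to\infty$, shows that $\beta_t\to T_\xi$. That is, $\chi_t\to(T_\xi+\omega)/c=\chi_\infty$.
\end{proof}

\section{The dHYM flow}\label{secdHYM}
Throughout this section, we assume the hypotheses of Theorem \ref{thmdHYM} and write $\tau=\cot\theta_0$.

We begin with some algebra. Let $\hat\alpha$ be a real $(1,1)$-form with eigenvalues $\lambda_1,\lambda_2$ with respect to $\omega$, and let $\Theta=\theta_\omega(\hat\alpha)\in(0,2\pi)$. Then
\begin{equation}\label{eqpolar}
\hat\alpha^2-\omega^2=r\cos\Theta\;\omega^2,\qquad2\,\hat\alpha\wedge\omega=r\sin\Theta\;\omega^2,
\end{equation}
where $r=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}$. So $\Theta<\pi$ if and only if $\hat\alpha\wedge\omega>0$. In that case $\hat\alpha>\cot\Theta\,\omega$, because $\arccot\lambda_i<\Theta$, and for any real function $b$,
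\begin{equation}\label{eqsquare2}
(\hat\alpha-b\omega)^2=(1+b^2)\,\omega^2+2(\cot\Theta-b)\,\hat\alpha\wedge\omega .
\end{equation}
Likewise $[\alpha]\cdot[\omega]>0$, and \eqref{eqsquare2} holds for the classes $[\alpha],[\omega]$ and constant $b$, with $\theta_0$ in place of $\Theta$.

The flow exists smoothly for all time, and $\Theta_t=\theta_\omega(\alpha_t)$ stays between the minimum and the maximum of $\theta_\omega(\alpha_0)$ \cite[Theorem 1.2 and Lemma 3.2]{FYZ}. Hence $\mu_t=2\,\alpha_t\wedge\omega$ is a volume form, whose total mass is independent of $t$. Since $\sin\Theta_t$ has a uniform positive lower bound, \eqref{eqpolar} shows that the eigenvalues of $\alpha_t$ satisfy
\begin{equation}\label{eqweight}
(1+|\lambda_1|)(1+|\lambda_2|)\,\omega^2\le C\mu_t .
\end{equation}
Here and below, $C$ denotes constants independent of $t$.

\begin{lem}\label{lemgrowth}
We have $\sup_X|\varphi_t|=o(t)$ as $t\to\infty$.
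\end{lem}

\begin{proof}
Put $V=[\alpha]\cdot[\omega]/[\omega]^2>0$. For $b<\tau$, the class $[\alpha-b\omega]$ is the sum of a nef class and a K\"ahler class, so it is K\"ahler. Yau's theorem gives $\hat\alpha=\alpha+\delb u$ with
\[
\hat\alpha-b\omega>0,\qquad(\hat\alpha-b\omega)^2=\bigl(1+b^2+2(\tau-b)V\bigr)\omega^2 .
\]
The arithmetic-geometric mean inequality gives $\hat\alpha\wedge\omega\ge(b+\sqrt{1+b^2})\,\omega^2>0$. So $\theta_\omega(\hat\alpha)<\pi$, and by \eqref{eqsquare2},
\[
0\le\cot\theta_\omega(\hat\alpha)-b\le\frac{(\tau-b)V}{b+\sqrt{1+b^2}} .
\]
Given $\varepsilon>0$, choose $b$ so close to $\tau$ that $|\cot\theta_\omega(\hat\alpha)-\tau|\le\varepsilon$. At a maximum point of $\varphi_t-u$ we have $\alpha_t\le\hat\alpha$, so $\theta_\omega(\hat\alpha)\le\Theta_t<\pi$ and $\dot\varphi_t\le\varepsilon$. In the same way, $\dot\varphi_t\ge-\varepsilon$ at a minimum point. Therefore $\sup_X|\varphi_t-u|\le\sup_X|\varphi_0-u|+\varepsilon t$, which proves the lemma.
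\end{proof}

\begin{prop}\label{propenergy}
The quantity $E(t)=\int_X\dot\varphi_t^2\,\mu_t$ tends to zero as $t\to\infty$.
\end{prop}

\begin{proof}
Write $v=\dot\varphi_t$ and $\beta_t=\alpha_t-\tau\omega$. By \eqref{eqsquare2},
\begin{equation}\label{eqflow}
v\mu_t=\beta_t^2-(1+\tau^2)\,\omega^2 .
\end{equation}
We first check that $E$ is nonincreasing, as observed in \cite{Mur24}. We have
\[
\partial_t(v^2\mu_t)=2v\,\partial_t(v\mu_t)-v^2\,\partial_t\mu_t=(4v\beta_t-2v^2\omega)\wedge\delb v .
\]
Since $\beta_t-v\omega=\alpha_t-\cot\Theta_t\,\omega>0$, integration by parts gives
\[
E'(t)=-4\int_X\sqrt{-1}\,\partial v\wedge\bar\partial v\wedge(\beta_t-v\omega)\le0 .
\]
Hence, by \eqref{eqflow} and the usual primitive of the Monge-Amp\`ere operator,
\[
tE(t)\le\int_0^tE(s)\,ds=\int_X(\varphi_t-\varphi_0)\left(\frac{\beta_t^2+\beta_t\wedge\beta_0+\beta_0^2}{3}-(1+\tau^2)\,\omega^2\right).
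\]
By \eqref{eqweight}, the form in the large parentheses is bounded in absolute value by $C\mu_t$ (compare the bound on the Calabi-Yau functional in \cite[Section 2]{FYZ}). So $tE(t)\le C\sup_X|\varphi_t-\varphi_0|$, which is $o(t)$ by Lemma \ref{lemgrowth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdHYM}]
The closed forms $\sin\theta_0\,\beta_t=\sin\theta_0\,\alpha_t-\cos\theta_0\,\omega$ lie in a fixed nef class $\xi$, and $\xi^2=[\omega]^2$ by the cohomological version of \eqref{eqsquare2}. Put
\[
\eta_t=\sin\Theta_t\,\alpha_t-\cos\Theta_t\,\omega .
\]
Then $\eta_t>0$, and \eqref{eqsquare2} with $b=\cot\Theta_t$ gives $\eta_t^2=\omega^2$. Since $|\cot'|\ge1$ on $(0,\pi)$, we have $|\Theta_t-\theta_0|\le|\dot\varphi_t|$. By \eqref{eqweight}, the Cauchy-Schwarz inequality and Proposition \ref{propenergy},
\[
\int_X|\sin\theta_0\,\beta_t-\eta_t|_\omega\,\omega^2\le C\int_X|\dot\varphi_t|\,\mu_t\le C\sqrt{E(t)}\to0 .
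\]
Proposition \ref{proplimit} now shows that $\sin\theta_0\,\beta_t\to T_\xi$. Thus $\alpha_t\to\tau\omega+T_\xi/\sin\theta_0$. Since $1/\sin^2\theta_0=1+\tau^2$, this limit is the current $\alpha_\infty$ of the statement, and its uniqueness is that of $T_\xi$.
\end{proof}

\end{document}
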